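# Irreducible weight modules for toroidal extended affine Lie algebras.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible modules with finite-dimensional weight spaces and non-zero central character for the toroidal extended affine Lie algebras of nullity at least 3. Neither integrability nor a highest weight condition is assumed. Up to two elementary twists, every such module is a tensor product of a hyperbolic lattice module with a parabolically induced irreducible module for an affine-Virasoro algebra, and the parameters of this product are unique. We also prove that Billig's vertex operator modules remain irreducible at level zero when the loop algebra acts non-trivially.

## 0. Introduction.

This paper is concerned with weight modules for the toroidal extended affine Lie algebra
$$\mathfrak g=(\mathcal R\otimes\dot{\mathfrak g})\oplus\mathcal K\oplus\mathcal D_{\rm div}.$$
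Here $\mathcal R$ is the algebra of functions on an $(N+1)$-dimensional torus, $\mathcal K$ consists of 1-forms modulo exact forms, and $\mathcal D_{\rm div}$ consists of divergence zero vector fields. Billig constructed a family of irreducible $\mathfrak g$-modules of level $c\ne0$ ([B2], Theorem 5.5). They have the form $\mathcal H_\alpha\otimes L$, where $\mathcal H_\alpha$ is a module for a hyperbolic lattice vertex algebra and $L$ is an irreducible highest weight module for an affine-Virasoro algebra.

We enlarge this family by allowing $L$ to be parabolically induced. We then prove that for $N\ge2$ the enlarged family contains *all* irreducible modules with finite-dimensional weight spaces and non-zero central character, up to a change of coordinates and a shift of the degree derivations (Theorem 6.2). We also determine all isomorphisms in the list. The inducing modules are irreducible weight modules for finite-dimensional reductive Lie algebras, and these are known [F], [M]. Billig's modules are exactly the members of the list on which $\dot{\mathfrak g}$ acts locally finitely (Corollary 6.3). In addition, we remove the hypothesis $c\neq0$ from his irreducibility theorem when the loop algebra acts non-trivially (Theorem 6.1).

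The classification theorems for $\mathfrak g$ known to us assume integrability or a highest weight condition. Integrable modules were treated by Chen, Li and Tan in nullity 2 [CLT1], [CLT2], and by Eswara Rao, Sharma and Batra in higher nullity [ESB]. Further vertex operator constructions are given in [BL] and [CLT3]. The closest results without integrability concern other Lie algebras. Pal [P] handled the full toroidal Lie algebra, and Mukherjee [Mu] handled $\mathcal D_{\rm div}\ltimes\mathcal R$. Both require the weight spaces of the degree derivations alone to be finite-dimensional. We require this only for the whole Cartan subalgebra.

Several of our tools have a history. The dimension count in Lemma 3.2 comes from the theory of generalized highest weight modules [LZ], [LT], [MZ]. Section 4 uses the alternative "injective or locally nilpotent" for central operators, as in [E], [P], [Mu], together with recurrences of the kind studied in [BZ]. The cone of injective roots in section 5 follows [F], [DMP], [FT], and the reduction to a polynomial action follows [B3]. The two substantial results that we quote are Theorems 2.1 and 5.3 below.

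We do not classify the modules with zero central character. For $N=1$ we prove only Theorems 3.4 and 6.1.

Sections 1 and 2 introduce the Lie algebra and the vertex operator modules. In section 3 we show that a non-zero central character forces the weights to be bounded in a rational direction. Sections 4 and 5 determine the action of $\mathcal K$ and the top of an irreducible module. The main theorems are in section 6.

## 1. Toroidal extended affine Lie algebras.

Let $\dot{\mathfrak g}$ be a finite-dimensional simple complex Lie algebra with invariant form $(\cdot|\cdot)$, Cartan subalgebra $\dot{\mathfrak h}$, root system $\Delta$ and root lattice $Q$. We also allow $\dot{\mathfrak g}=0$. Fix $N\geq1$ and $\mu\in\mathbb C$. Let $\Gamma=\mathbb Z^{N+1}$ have basis $\delta=e_0,e_1,\dots,e_N$, and let $\Lambda=\mathbb Z^N$ be the span of $e_1,\dots,e_N$. A dot denotes the standard bilinear product.

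Put $\mathcal R=\mathbb C[t_0^{\pm1},\dots,t_N^{\pm1}]$, $k_p=t_p^{-1}dt_p$ and $d_p=t_p\,\partial/\partial t_p$. For $m\in\Gamma$ and $\xi\in\mathbb C^{N+1}$ write
$$K(\xi,m)=\sum_p\xi_pt^mk_p,\qquad D(\xi,m)=\sum_p\xi_pt^md_p .$$
The space $\mathcal K$ is spanned by the $K(\xi,m)$, subject to $K(m,m)=0$. The space $\mathcal D_{\rm div}$ is spanned by the $D(\xi,m)$ with $\xi\cdot m=0$, and the symbol $D(\xi,m)$ always carries this condition. In $\mathfrak g$, the space $\mathcal K$ commutes with $(\mathcal R\otimes\dot{\mathfrak g})\oplus\mathcal K$, and
$$\begin{aligned}
[t^rx,t^mx']&=t^{r+m}[x,x']+(x|x')K(r,r+m),\\
[D(\xi,r),t^mx]&=(\xi\cdot m)\,t^{r+m}x,\\
[D(\xi,r),K(\zeta,m)]&=(\xi\cdot m)K(\zeta,r+m)+(\xi\cdot\zeta)K(r,r+m),\\
[D(\xi,r),D(\zeta,m)]&=D\big((\xi\cdot m)\zeta-(\zeta\cdot r)\xi,\,r+m\big)+\mu(\xi\cdot m)(\zeta\cdot r)K(m,r+m).
\end{aligned}\tag{1.1}$$
Thus $\mathfrak g=\bigoplus_{m\in\Gamma}\mathfrak g_m$ is graded, with components of bounded dimension.

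A *Harish-Chandra module* is a module on which $\dot{\mathfrak h}\oplus\bigoplus_p(\mathbb Ck_p\oplus\mathbb Cd_p)$ acts diagonally with finite-dimensional weight spaces. If it is irreducible, its weights lie in one coset of $Q\oplus\Gamma$, and $K(m,0)$ acts by a scalar $\chi(m)$. We call $\chi:\Gamma\to\mathbb C$ the central character.

Modules can be twisted in two ways. First, each $\sigma\in GL_{N+1}(\mathbb Z)$ defines an automorphism
$$t^mx\mapsto t^{\sigma m}x,\qquad K(\xi,m)\mapsto K(\sigma\xi,\sigma m),\qquad D(\xi,m)\mapsto D((\sigma^{T})^{-1}\xi,\sigma m).$$
For every surjective homomorphism $\varphi:\Gamma\to\mathbb Z$ we fix $\sigma$ with $(\sigma m)_0=\varphi(m)$, and denote by $M^\varphi$ the pull-back of a module $M$ along $\sigma$. Second, for $\eta\in\mathbb C^{N+1}$ there is a one-dimensional module $\mathbb C_\eta$. On it $d_p$ acts as $\eta_p$, while $\mathcal R\otimes\dot{\mathfrak g}$, $\mathcal K$ and all $\mathfrak g_m$ with $m\ne0$ act as zero.

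**Lemma 1.1.** *Let $m^1,\dots,m^k\in\Gamma\setminus0$ be vectors, not all proportional, with non-zero sum $m$. A vector annihilated by all $\mathfrak g_{m^i}$ is annihilated by $\mathfrak g_m$.*

*Proof.* For $k=2$ we show that $[\mathfrak g_r,\mathfrak g_s]=\mathfrak g_{r+s}$ when $r,s$ are linearly independent. Choose $\xi$ with $\xi\cdot r=0$ and $\xi\cdot s=1$. Bracketing $\mathfrak g_s$ with $D(\xi,r)$ gives all $t^{r+s}x$. It gives all $K(\zeta,r+s)$ with $\zeta\in\xi^\perp$, and $\xi^\perp$ is a complement to $r+s$. Modulo $\mathcal K$ it gives all vector fields of degree $r+s$, because $\zeta\mapsto\zeta-(\zeta\cdot r)\xi$ is an isomorphism $s^\perp\to(r+s)^\perp$.

Let $k\ge3$. At least two of the vectors, say $m^1$ and $m^2$, are not proportional to $m$. We can remove one of these two so that the remaining vectors are not all proportional. Their sum is linearly independent of the removed vector, and induction applies. $\square$

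## 2. Vertex operator modules.

Let $\bar{\mathfrak f}$ be the semidirect product of the Virasoro algebra, with generators $L(j)$, and the affine algebra $\widehat{\dot{\mathfrak g}}\oplus\widehat{sl}_N$. Write $x(z)=\sum x(j)z^{-j-1}$ and $L(z)=\sum L(j)z^{-j-2}$. An $\bar{\mathfrak f}$-module has *level* $c$ if its three central charges are
$$c_{\dot{\mathfrak g}}=c,\qquad c_{sl_N}=1-\mu c,\qquad c_{Vir}=12\Big(1-\frac1N\Big)+12\mu c\Big(1+\frac1N\Big)-2N .\tag{2.1}$$
It is *smooth* if each vector is killed by all modes of sufficiently large index.

Let $\mathcal L_c$ be the set of isomorphism classes of irreducible $\bar{\mathfrak f}$-modules of level $c$ with the following two properties. The algebra $\dot{\mathfrak h}\oplus\mathbb CL(0)$ acts diagonally with finite-dimensional weight spaces. On each $\dot{\mathfrak h}$-weight space, the real parts of the eigenvalues of $L(0)$ are bounded below. Such modules are smooth.

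For $\alpha\in\mathbb C^N$, the module $M^+_{Hyp}(\alpha,0)$ of [B2] is
$$\mathcal H_\alpha=\mathbb C[u_p(-j),v_p(-j)\mid 1\le p\le N,\ j\ge1]\otimes\bigoplus_{m\in\Lambda}\mathbb Ce^{(\alpha+m)u}.$$
The only non-zero commutators of the modes are $[v_p(j),u_p(-j)]=j$. We have $u_p(0)=0$ and $v_p(0)e^{(\alpha+m)u}=(\alpha_p+m_p)e^{(\alpha+m)u}$. The module depends only on $\alpha$ modulo $\Lambda$. For $r\in\Lambda$ put $ru=\sum r_pu_p$ and
$$Y_r(z)=e^{ru}\exp\Big(\sum_{j\ge1}\frac{(ru)(-j)}jz^j\Big)\exp\Big(-\sum_{j\ge1}\frac{(ru)(j)}jz^{-j}\Big).$$
These fields commute with one another. Finally, set
$$\omega(z)=\sum_p:\!u_p(z)v_p(z)\!:+L(z),\qquad E^\circ_{ps}=E_{ps}-\frac{\delta_{ps}}NI\in sl_N,\qquad \kappa=\frac{\mu c}2+\frac{N-1+\mu c}{2N}.$$

**Theorem 2.1 ([B2], Theorem 5.4).** *Let $L$ be a smooth $\bar{\mathfrak f}$-module of level $c$. Then $F(\alpha,L)=\mathcal H_\alpha\otimes L$ is a $\mathfrak g$-module with $d_0=\kappa-\omega_{(1)}$ and*
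$$\begin{aligned}
\sum_jt_0^jt^rk_0\,z^{-j}&=cY_r(z),\\
\sum_jt_0^jt^rk_p\,z^{-j-1}&=c\,u_p(z)Y_r(z),\\
\sum_jt_0^jt^rx\,z^{-j-1}&=x(z)Y_r(z),\\
\sum_jD(\xi,j\delta+r)z^{-j-1}&=\,:\!(\xi v)(z)Y_r(z)\!:+(r\xi^T)(z)Y_r(z),\\
\sum_jt_0^jt^r(jd_a-r_ad_0)z^{-j-2}&=r_a:\!\omega(z)Y_r(z)\!:-(z^{-1}+\partial_z)\Big(:\!v_a(z)Y_r(z)\!:+\sum_pr_pE^\circ_{pa}(z)Y_r(z)\Big)\\
&\quad+r_a\Big(\sum_{p,s}r_pu_s(z)E^\circ_{ps}(z)+(\mu c-1)\partial_z(ru)(z)+\mu cz^{-1}(ru)(z)-\kappa z^{-2}\Big)Y_r(z).
\end{aligned}$$
*Here $r\in\Lambda$, $\xi\in\mathbb C^N$, $\xi\cdot r=0$ and $1\le a,p,s\le N$.*

We have shifted $d_0$ by $\kappa$ and removed the multiples of $t_0^jt^rk_0$ from the elements $t_0^jt^r\widehat d_a$ of [B2]. There the theorem is stated for $c\ne0$ and for VOA modules, and it extends as follows. By the proof of Lemma 5.3 of [B2], the required commutation relations are equivalent to identities among $n$-th products in the vertex algebra $V^+_{Hyp}\otimes V_{\bar{\mathfrak f}}$. In a PBW basis these identities are polynomial in $c$, so they also hold at $c=0$. The commutator formula transfers them to every module of this vertex algebra, and hence to every smooth $L$.

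Most of our computations need only the following consequence. For $w\in L$, apply an element of $\mathfrak g_{j\delta+r}$ to $e^{(\alpha+m)u}\otimes w$, and take the coefficient of $e^{(\alpha+m+r)u}$, discarding all terms that contain oscillators. The result is
$$\begin{aligned}
t_0^jt^rk_0&:\quad c\,\delta_{j,0}\,w,\\
t_0^jt^rk_p&:\quad0\qquad(p\ge1),\\
t_0^jt^rx&:\quad x(j)w,\\
D(\xi,j\delta+r)&:\quad\big(\delta_{j,0}\,\xi\cdot(\alpha+m)+(r\xi^T)(j)\big)w,\\
t_0^jt^r(jd_a-r_ad_0)&:\quad\Big(r_aL(j)-r_a\kappa\,\delta_{j,0}+j\sum_pr_pE^\circ_{pa}(j)\Big)w .
\end{aligned}\tag{2.2}$$
The matrices $r\xi^T$ with $\xi\cdot r=0$ span $sl_N$. So every mode of $\bar{\mathfrak f}$ can be recovered from (2.2).

**Lemma 2.2.** *Let $L\in\mathcal L_c$. A non-zero submodule $F'\subset F(\alpha,L)$ that is invariant under the coefficients of all $Y_r(z)$ is equal to $F(\alpha,L)$.*

*Proof.* Since $(ru)(z)=Y_{-r}(z)\partial_zY_r(z)$ and $v_p(j)=t_0^jd_p$, the space $F'$ is invariant under all $u_p(j)$ and $v_p(j)$. Hence it is the tensor product of the Fock space with a space of oscillator-free vectors. The operators $v_p(0)$ separate the exponentials, and the constant terms of the $Y_r(z)$ permute them transitively. Thus $F'=\mathcal H_\alpha\otimes L'$ for a subspace $L'\subset L$. By (2.2), $L'$ is invariant under $\bar{\mathfrak f}$. $\square$

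We now describe some elements of $\mathcal L_c$. Let $h$ lie in the real span $\dot{\mathfrak h}_{\mathbb R}$ of the coroots. Let $\mathfrak l_h$ be the centralizer of $d_0+h$ in the affine algebra $\mathbb C[t_0^{\pm1}]\otimes\dot{\mathfrak g}\oplus\mathbb Ck_0\oplus\mathbb Cd_0$. It is a finite-dimensional reductive Lie algebra.

Let $V$ be an irreducible weight $\mathfrak l_h$-module with finite-dimensional weight spaces and $k_0=c$. Let $W$ be a finite-dimensional irreducible $sl_N$-module. Grade $\bar{\mathfrak f}$ by the eigenvalues of ${\rm ad}(h-L(0))$. The degree zero part acts on $V\otimes W$, with $L(0)=\kappa-d_0$ and with central charges (2.1). Let the positive part act by zero, induce to $\bar{\mathfrak f}$, and denote the irreducible quotient by $L_h(V,W)$. The PBW theorem shows that $L_h(V,W)\in\mathcal L_c$. For $h=0$ and $\dim V<\infty$ these are the highest weight modules used in [B2].

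The *top* of $F(\alpha,L_h(V,W))$, that is, the highest eigenspace of $d_0+h$, is $\bigoplus_me^{(\alpha+m)u}\otimes V\otimes W$. By (2.2), the centralizer of $d_0+h$ in $\mathfrak g$ acts on it by
$$t^rx\mapsto e^{ru}x\ \ (x\in\mathfrak l_h),\qquad t^rk_p\mapsto0\ \ (p\geq 1),\qquad D(\xi,r)\mapsto e^{ru}\big((\xi v)(0)+r\xi^T\big),\tag{2.3}$$
where $r\in\Lambda$ and $\xi\in\mathbb C^N$.

## 3. Weights of an irreducible module.

In sections 3–5, $M$ is an irreducible Harish-Chandra module with $\chi\ne0$. The letters $\lambda,\nu$ denote arbitrary elements of the coset of $Q\oplus\Gamma$ that contains its weights.

For $y\in\mathbb R^{N+1}\setminus0$, let $M(y)$ be the set of vectors $v$ such that $\mathfrak g_mv=0$ for all but finitely many lattice points $m$ of some open cone containing $y$. For $X\in\mathfrak g_s$ we have $\mathfrak g_mXv\subset\mathfrak g_{m+s}v+X\mathfrak g_mv$. Shrinking the cone, we see that $M(y)$ is a submodule. So $M(y)$ is $0$ or $M$, and
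$$\Sigma=\{y\mid M(y)=M\}$$
is an open cone, possibly empty.

**Lemma 3.1.** *There is a non-zero linear function $\varphi$ on $\mathbb R^{N+1}$ that is positive on $\Sigma$.*

*Proof.* Let $y,y'\in\Sigma$ be linearly independent. A long lattice vector with direction close to that of $y+y'$ is a sum of two long lattice vectors with directions close to those of $y$ and $y'$. So $y+y'\in\Sigma$ by Lemma 1.1.

Suppose that $y,-y\in\Sigma$. Any $y'\notin\mathbb Ry$ is the sum of $ay+y'$ and $-ay$, and both lie in $\Sigma$ for large $a$. Hence $\Sigma=\mathbb R^{N+1}\setminus0$. By compactness of the sphere, a vector $v\ne0$ is killed by all but finitely many $\mathfrak g_m$. By Lemma 1.1 it is then killed by all $\mathfrak g_m$ with $m\ne0$. But $[D(\xi,m),K(\zeta,-m)]=(\xi\cdot\zeta)K(m,0)$, so $\chi=0$, a contradiction.

Thus $\Sigma$ is open and convex and does not contain $0$. The claim follows from the separation theorem. $\square$

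**Lemma 3.2.** *For each $\lambda$ there is a positive integer $C(\lambda)$ such that $\dim M_{\lambda+s}\le C(\lambda)$ for all $s\in\Gamma$ with $\varphi(s)\ge0$.*

*Proof.* Let $|\cdot|$ be the maximum norm. For $m\in\Gamma$, the action defines a linear map
$$M_{\lambda-m}\longrightarrow\bigoplus_{b\in\Gamma,\ |b|\le1}{\rm Hom}\Big(\mathfrak g_{m+b},\bigoplus_{\gamma\in\Delta\cup0}M_{\lambda+b+\gamma}\Big).$$
The dimension of the target is bounded independently of $m$. Choose $C(\lambda)$ larger than this bound and larger than all $\dim M_{\lambda+b}$ with $|b|\le1$.

Suppose that $\dim M_{\lambda-m}>C(\lambda)$. Then $|m|\ge2$, and some $v\ne0$ is killed by all $\mathfrak g_{m+b}$ with $|b|\le1$. Take a basis vector $e_i$ not proportional to $m$. A lattice point $km+b$ with $k\ge2$ and $|b|\le k-2$ is the sum of $m+e_i$, $m-e_i$ and $k-2$ further vectors $m+b'$ with $|b'|\le1$. By Lemma 1.1, $\mathfrak g_{km+b}v=0$. These points include all but finitely many lattice points of the open cone $\{am+y\mid a>0,\ |y|<a/2\}$. Therefore $m\in\Sigma$ and $\varphi(-m)<0$. $\square$

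**Lemma 3.3.** *Let $M_\nu\ne0$, $\chi(m)\ne0$ and $k\geq 1$. Then $\dim M_{\nu+jm}>k/2$ for some $j$ with $|j|\le2k$.*

*Proof.* Choose $\xi,\zeta$ with $\xi\cdot m=0$ and $\xi\cdot\zeta=1$. Put $a_\pm=D(\xi,\pm m)$ and $b_\pm=K(\zeta,\mp m)$. By (1.1), $[a_\pm,b_\pm]=\pm\chi(m)$ on $M$, and the other commutators vanish. So we have two commuting Weyl algebras. Let $v\in M_\nu$ be a common eigenvector of $b_+a_+$ and $b_-a_-$.

In a module for a Weyl algebra, a vector killed by powers of both generators generates a finite-dimensional submodule, and is therefore zero. Hence we can choose $p\in\{a_+,b_+\}$ and then $q\in\{a_-,b_-\}$ so that $q^kp^kv\ne0$. The $(k+1)^2$ vectors $q^{i'}p^iv$, $0\le i,i'\le k$, are eigenvectors of $b_+a_+$ and $b_-a_-$ with distinct pairs of eigenvalues. They lie in $2k+1$ of the spaces $M_{\nu+jm}$ with $|j|\le2k$. $\square$

**Theorem 3.4.** *Let $N\ge1$. There exist a surjective homomorphism $\varphi:\Gamma\to\mathbb Z$ and a constant $c\ne0$ such that $\chi=c\varphi$. For every $\lambda$, the spaces $M_{\lambda+s}$ with $\varphi(s)\geq0$ have bounded dimension, and they vanish when $\varphi(s)$ is sufficiently large.*

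*Proof.* Let $M_{\lambda+s}\ne0$ and $\chi(m)\neq0$. Apply Lemma 3.3 with $\nu=\lambda+s$ and $k=2C(\lambda)$. By Lemma 3.2, the resulting $j$ satisfies $\varphi(s+jm)<0$. Hence
$$\varphi(s)<4C(\lambda)\,|\varphi(m)| .\tag{3.1}$$
This gives the upper bound on $\varphi(s)$.

Now choose $\lambda$ and $s$ with $M_{\lambda+s}\ne0$ and $\varphi(s)>0$. By (3.1) there is $\varepsilon>0$ such that $\chi(m)=0$ whenever $|\varphi(m)|<\varepsilon$. If $\varphi(\Gamma)$ were dense in $\mathbb R$, such $m$ would generate $\Gamma$, and $\chi$ would vanish. So $\varphi(\Gamma)$ is cyclic, and after a positive rescaling $\varphi(\Gamma)=\mathbb Z$. Since $\chi$ vanishes on $\Gamma\cap\ker\varphi$, it is a multiple of $\varphi$. $\square$

## 4. Action of the 1-forms.

In this section and the next, $N\ge2$. After a change of coordinates we may assume that $\varphi(m)=m_0$. Then $k_0=c$ and $k_1=\dots=k_N=0$ on $M$.

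Let $\mathcal Z$ be the symmetric algebra of the span of the elements $t^rk_p$ with $r\in\Lambda$ and $0\le p\le N$. It is graded by $\Lambda$. For $y\in\mathcal Z$ we have $[y,[y,\mathfrak g]]=0$, so the vectors killed by a power of $y$ form a submodule of $M$. Thus $y$ is either injective or locally nilpotent on $M$. The locally nilpotent homogeneous elements span a graded prime ideal $P\subset\mathcal Z$.

**Proposition 4.1.** *The ideal $P$ is invariant under ${\rm ad}\,D(\xi,r)$ for all $r\in\Lambda$ and $\xi\in\mathbb C^{N+1}$ with $\xi\cdot r=0$. For $r,m\in\Lambda$ and $p\ge1$,*
$$t^rk_0\notin P,\qquad t^rk_p\in P,\qquad (t^rk_0)(t^mk_0)-c\,t^{r+m}k_0\in P .$$

*Proof.* Using Theorem 3.4, choose $\lambda$ and $0\ne v\in M_\lambda$ with $M_{\lambda+s}=0$ for $s_0>0$. Let $B=\mathcal Z/P$.

A homogeneous element that kills $v$ lies in $P$. Hence $\dim B_r\le\dim M_{\lambda+r}\le C(\lambda)$ for all $r\in\Lambda$. Since $B$ is a domain, two independent elements of $B_r$ would give $k+1$ independent elements of $B_{kr}$ for every $k$. Therefore $\dim B_r\le1$.

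Inverting the non-zero homogeneous elements of $B$ now gives a Laurent polynomial algebra. So there is an algebra homomorphism $\psi:\mathcal Z\to\mathbb C$ whose kernel meets each $\mathcal Z_r$ exactly in $P_r$. Put
$$a(r)=\psi(t^rk_0),\qquad b(r)=(\psi(t^rk_1),\dots,\psi(t^rk_N)),\qquad\Lambda_B=\{r\mid B_r\ne0\}.$$
Then $a(0)=c$, $b(0)=0$, and $\Lambda_B$ is a monoid.

*Step 1: a recurrence.* For $m,r\in\Lambda$ let $X_m=D(e_1-m_1e_0,\delta+m)$ and $Z_r=t_0^{-1}t^rk_1$. By (1.1),
$$f(m,r):=\psi([X_m,Z_r])=a(m+r)+(m_1+r_1)b_1(m+r)+m\cdot b(m+r).$$
Fix $s\in\Lambda\setminus0$. The vectors $Z_{js}Z_{-js}v$, $j\ge1$, lie in the finite-dimensional space $M_{\lambda-2\delta}$. So there is a non-trivial finite relation $\sum_{j\geq1}\gamma_jZ_{js}Z_{-js}v=0$.

Apply $X_{m'}X_m$ to this relation. The $X_m$ kill $v$. The double commutators $[X_{m'},[X_m,Z_r]]$ lie in $\mathcal K$, so they commute with the $Z$'s, and they also kill $v$. What remains is a homogeneous element of $\mathcal Z$ that kills $v$. Applying $\psi$ to it gives
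$$\sum_j\gamma_j\big(f(m,js)f(m',-js)+f(m',js)f(m,-js)\big)=0\qquad\text{for all }m,m'.$$
Therefore the functions $f(\cdot,js)$, $j\in\mathbb Z\setminus0$, are linearly dependent. That is, there are constants $\varepsilon_j$, finitely many and not all zero, such that
$$\sum_j\varepsilon_jf(m,js)=0\qquad\text{for all }m\in\Lambda.\tag{4.1}$$

*Step 2: $\Lambda_B$ is a subgroup of finite index.* If it is not, then it lies in a half-space $\ell\ge0$ for some non-zero real linear function $\ell$. Choose $s$ with $\ell(s)>0$. Let $i$ be the largest index with $\varepsilon_i\ne0$, and put $m=-is$ in (4.1). The terms with $j<i$ vanish, because $(j-i)s\notin\Lambda_B$. We are left with $\varepsilon_ic=0$, a contradiction.

*Step 3: invariance of $P$.* Let $M'=\bigoplus_{r\in\Lambda}M_{\lambda+r}$. By Step 2, the homogeneous elements of $\mathcal Z$ outside $P$ act bijectively on $M'$, and $M'$ is a finitely generated $\mathcal Z$-module. So every homogeneous $y\in P$ satisfies $y^kM'=0$ for some $k$.

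The operator $D=D(\xi,r)$ preserves $M'$. Hence $({\rm ad}\,D)^k(y^k)$ kills $M'$ and lies in $P$. This element is congruent to $k!\,[D,y]^k$ modulo $y\mathcal Z$. As $P$ is prime, $[D,y]\in P$.

*Step 4: the functions $a$ and $b$.* By Step 3, $D=D(\xi,r)$ induces a derivation of $B$. Since $\dim B_m\le1$, the Leibniz rule gives a linear function $\theta_D$ on $\Lambda$ such that
$$\psi([D,y])=\theta_D(m)\psi(y)\qquad\text{for all }y\in\mathcal Z_m .$$
(For $m\notin\Lambda_B$ both sides vanish.) Write $\theta_{\xi,r}$ for $\theta_D$ when $\xi\in\mathbb C^N$, and $\theta_r$ when $D=t^rd_0$. From (1.1) we get
$$(\xi\cdot m)\,a(r+m)=\theta_{\xi,r}(m)\,a(m),\tag{4.2}$$
$$r\cdot b(r+m)=\theta_r(m)\,a(m),\qquad\theta_r(m)\,b(m)=0.\tag{4.3}$$

Suppose that $a(m)=0$ for some $m$, necessarily non-zero. By (4.2), $a$ vanishes at all points not proportional to $m$. Repeating the argument, $a$ vanishes on $\Lambda\setminus0$. Then (4.3) gives $r\cdot b(m')=0$ for all $r\ne m'$, so $b=0$. Thus $\Lambda_B=0$, contrary to Step 2. Hence $a$ is nowhere zero.

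Suppose that $\theta_r\ne0$ for some $r$. Choose $m$ with $\theta_r(m)\ne0$ and $\theta_r(m+r)\ne0$. The first equation of (4.3) gives $b(m+r)\ne0$. The second, applied at $m+r$, gives $b(m+r)=0$. So all $\theta_r$ vanish, and (4.3) yields $b=0$.

Now let $r\ne0$, and let $\xi\perp r$ be a non-zero integer vector. By (4.2), $\theta_{\xi,r}$ vanishes on $\xi^\perp\cap\Lambda$, so it is a multiple of $m\mapsto\xi\cdot m$. Thus $a(r+m)/a(m)$ is constant on the set $\xi\cdot m\ne0$. Any two vectors not proportional to $r$ lie in such a set for a common $\xi$. Therefore
$$a(r+m)=\vartheta(r)\,a(m)\qquad\text{whenever $r$ and $m$ are linearly independent,}$$
for some function $\vartheta$, with $\vartheta(0)=1$. Taking $m$ generic shows that $\vartheta$ is a character of $\Lambda$.

Multiply $\psi$ on each $\mathcal Z_r$ by $\vartheta(r)^{-1}$. The new function $a$ takes equal values at any two independent points, so it is a non-zero constant $c'$ on $\Lambda\setminus0$. Step 1 applies to the new $\psi$, and (4.1) reads $\sum_j\varepsilon_ja(m+js)=0$. A generic $m$ gives $\sum_j\varepsilon_j=0$. Then $m=-is$ gives $\varepsilon_i(c-c')=0$ for every $i$. So $c'=c$.

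We have shown that $a\equiv c$ and $b\equiv0$, which proves the proposition. $\square$

In particular, every $t^rk_0$ with $r\in\Lambda$ is injective on $M$. Consequently
$$\dim M_{\nu+r}=\dim M_\nu\qquad\text{for all }\nu\text{ and all }r\in\Lambda.\tag{4.4}$$

## 5. The top of an irreducible module.

**Proposition 5.1.** *There is $h\in\dot{\mathfrak h}_{\mathbb R}$ such that $d_0+h$ has an eigenvalue of maximal real part on $M$, and the corresponding eigenspace $T$ has bounded weight multiplicities.*

*Proof.* Let $\widehat Q=Q\oplus\mathbb Z\delta$. For a real affine root $\beta=\gamma+j\delta$ let $e_\beta=t_0^je_\gamma$, where $e_\gamma\in\dot{\mathfrak g}$ is a root vector. Since ${\rm ad}\,e_\beta$ is nilpotent, $e_\beta$ is either injective or locally nilpotent on $M$. In the first case we call $\beta$ injective. By Theorem 3.4, $\gamma+j\delta$ is not injective for large $j$.

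Hence the convex cone $\mathcal C\subset\widehat Q\otimes\mathbb R$ generated by $-\delta$ and the injective roots is finitely generated and rational. It does not contain $\delta$. Otherwise a product of injective operators would have weight $k\delta$ with $k>0$, contradicting Theorem 3.4.

Let $\mathcal C_0=\mathcal C\cap-\mathcal C$. The linear functions that vanish on $\mathcal C_0$ and are negative on $\mathcal C\setminus\mathcal C_0$ form a non-empty open subset of the annihilator of $\mathcal C_0$. Choose $\pi$ in this subset with $\ker\pi\cap\widehat Q=\mathcal C_0\cap\widehat Q$; this only excludes countably many hyperplanes. We have $\pi(\delta)>0$, so we may normalize $\pi(\delta)=1$. Then $\pi(\gamma+j\delta)=j+\gamma(h)$ for some $h\in\dot{\mathfrak h}_{\mathbb R}$. Let $\mathfrak g=\mathfrak g^-\oplus\mathfrak g^0\oplus\mathfrak g^+$ be the decomposition by the sign of the eigenvalues of ${\rm ad}(d_0+h)$.

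We claim that for every affine root $\beta$ with $\pi(\beta)>0$ and every $\nu$,
$$M_{\nu+k\beta+r}=0\qquad\text{for all sufficiently large $k$ and all }r\in\Lambda.\tag{5.1}$$
By (4.4) it is enough to take $r=0$. For imaginary $\beta$ the claim is Theorem 3.4. A real $\beta$ is not injective, so $e_\beta$ is locally nilpotent. If (5.1) failed, the $sl_2$-module $\bigoplus_kM_{\nu+k\beta}$ would contain highest weight vectors in $M_{\nu+k\beta}$ for arbitrarily large $k$. For large $k$, the operator $e_{-\beta}^k$ does not kill such a vector. We would obtain eigenvectors of the Casimir operator in $M_\nu$ with infinitely many different eigenvalues, which is impossible.

Let $v\neq0$ be a weight vector. By Theorem 3.4, only finitely many affine roots $\beta$ with $\pi(\beta)>0$ have the property that some root space of weight in $\beta+\Lambda$ acts non-trivially on $v$. By the PBW theorem and (5.1), $U(\mathfrak g^+)v$ has finitely many weights modulo $\Lambda$. So it contains a weight vector $v'\neq 0$ killed by $\mathfrak g^+$. Then $M=U(\mathfrak g^-)U(\mathfrak g^0)v'$, and $T=U(\mathfrak g^0)v'$ is the highest eigenspace of $d_0+h$.

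The weights of $T$ lie in one coset of $G\oplus\Lambda$, where $G=\mathcal C_0\cap\widehat Q$. Each element of $G$ has a positive multiple that is a sum of injective roots. Therefore weight multiplicities are invariant under a subgroup of finite index in $G$. Together with (4.4), this shows that they are bounded on $T$. $\square$

The PBW theorem shows that $T$ is an irreducible $\mathfrak g^0$-module. Moreover, $M$ is the unique irreducible quotient of the module induced from $T$.

Write $\mathfrak l=\mathfrak l_h$ and $A=\mathbb C[t_1^{\pm1},\dots,t_N^{\pm1}]$. Let $\mathcal S_N$ be the Lie algebra of divergence zero vector fields in $t_1,\dots,t_N$. The elements $t^rk_p$ with $r\in\Lambda$ and $p\ge1$ span an ideal in $\mathfrak g^0$. By (1.1), the quotient is $\mathcal S_N\ltimes(A\otimes\mathfrak l)$. To identify $T$ we need two auxiliary results.

**Lemma 5.2.** *Let $\mathcal F$ be a space of functions $\Lambda\to\mathbb C$ of dimension at most $d$. Suppose that it is invariant under all operators*
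$$(\nabla_{\xi,r}f)(m)=(\xi\cdot m)\big(f(m+r)-f(m)\big),\qquad r\in\Lambda,\quad\xi\in\mathbb C^N,\quad\xi\cdot r=0 .$$
*Then every $f\in\mathcal F$ coincides on $\Lambda\setminus0$ with a polynomial of degree less than $d$ in each variable.*

*Proof.* We first show that $\nabla_{\xi,r}$ is nilpotent on $\mathcal F$. The operators $\nabla_\pm=\nabla_{\xi,\pm r}$ commute and satisfy
$$\nabla_+\nabla_-+(\xi\cdot m)(\nabla_++\nabla_-)=0 .$$
Suppose that $f$ is a common eigenvector with eigenvalues $p_+\ne0$ and $p_-$. On the support of $f$ we have $\xi\cdot m\ne0$ and $p_+p_-+(\xi\cdot m)(p_++p_-)=0$. Here $p_++p_-\ne0$, since otherwise $p_+^2=0$. So $\xi\cdot m$ is constant on the support of $f$.

Take $m$ in the support. Choose $s$ not proportional to $m$ with $\xi\cdot s\ne0$, and then $\zeta\perp s$ with $\zeta\cdot m\ne0$. The point $m$ is the only point of the support on the line $m+\mathbb Zs$. Hence $(\nabla_{\zeta,s}^if)(m-ks)$ is zero for $i<k$ and non-zero for $i=k$. The functions $\nabla_{\zeta,s}^if$, $i\ge0$, are therefore linearly independent, a contradiction.

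Thus $\nabla_{\xi,r}^d=0$ on $\mathcal F$. It follows that each $f\in\mathcal F$ is a polynomial of degree less than $d$ along every line $m+\mathbb Zr$ with $m,r$ linearly independent. On the orthant $m_1,\dots,m_N\ge1$, then, $f$ is polynomial in each variable separately, so it agrees there with a polynomial $\tilde f$ of the stated degrees. Every $m\ne0$ lies on such a line with $r$ in the orthant. This line meets the orthant in infinitely many points, so $f(m)=\tilde f(m)$. $\square$

**Theorem 5.3 (Billig–Talboom [BT]).** *Let $N\ge2$. Let $J$ be an $\mathcal S_N$-module that is also a free $A$-module of finite rank. Assume that $d_1,\dots,d_N$ are diagonalizable and that $[D(\xi,r),t^m]=(\xi\cdot m)t^{r+m}$ on $J$. If $J$ is irreducible under the joint action, then $J\cong A\otimes W$ for a finite-dimensional irreducible $sl_N$-module $W$. There are $\alpha,\alpha'\in\mathbb C^N$ such that $d_p$ acts on $t^m\otimes W$ as $m_p+\alpha'_p$, and*
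$$D(\xi,r)(t^m\otimes w)=t^{m+r}\otimes\big(\xi\cdot(m+\alpha)+r\xi^T\big)w\qquad\text{for }r\ne0 .$$

**Proposition 5.4.** *For suitable $\alpha,\eta,V,W$, the $\mathfrak g^0$-module $T$ is isomorphic to the top of $F(\alpha,L_h(V,W))\otimes\mathbb C_\eta$.*

*Proof. Step 1: $T$ is a free $A$-module.* The elements of $P_0$ act on a weight space of $T$ as commuting nilpotent operators. So they have a common null vector $v\neq0$. If $y\in P_r$, then $(t^{-r}k_0)y\in P_0$ kills $v$, and hence $yv=0$. By Proposition 4.1, the vectors of $T$ killed by $P$ form a $\mathfrak g^0$-submodule. Therefore $PT=0$.

It follows that $t^rk_p$ acts on $T$ as zero for $p\geq1$, and that the operators $\tau^r=c^{-1}t^rk_0$ define an action of the algebra $A$. Thus $T=A\otimes U$, where $U$ is a joint eigenspace of $d_1,\dots,d_N$.

For $x\in\mathfrak l$, $r\in\Lambda$ and $\xi\in\mathbb C^N$ with $\xi\cdot r=0$, define operators on $U$ by
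$$x\langle r\rangle=\tau^{-r}\circ t^rx,\qquad X(\xi,r)=\tau^{-r}\circ D(\xi,r).$$
They determine the action of $\mathfrak g^0$ on $T$, and $U$ is irreducible under them. They satisfy
$$[x\langle r\rangle,x'\langle m\rangle]=[x,x']\langle r+m\rangle,\qquad[X(\xi,r),x\langle m\rangle]=(\xi\cdot m)\big(x\langle m+r\rangle-x\langle m\rangle\big).\tag{5.2}$$
The weight spaces $U_\nu$ have dimension at most some constant $C$. They are preserved by the $X(\xi,r)$, and Theorem 5.3 applies to the composition factors of each $A\otimes U_\nu$.

*Step 2: $x\langle m\rangle$ does not depend on $m\ne0$.* Let $x\in\mathfrak l$ have weight $\beta$. The matrix coefficients of $x\langle m\rangle:U_\nu\to U_{\nu+\beta}$, as functions of $m$, span a space of dimension at most $C^2$. By (5.2), Lemma 5.2 applies to this space. The bound on the degree does not depend on $\nu$. So for $m\ne0$ the operator $x\langle m\rangle$ is a polynomial in $m$ with coefficients in ${\rm End}\,U$.

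Let $p$ be the largest total degree that occurs for $x\in\mathfrak l$, and suppose that $p\ge1$. Let $x^{(p)}(m)$ be the homogeneous part of degree $p$, and let $\mathcal N$ be the span of all $x^{(p)}(m)$. This space is non-zero and finite-dimensional. Comparing degrees in (5.2), we see that $\mathcal N$ is abelian and is normalized by all $x\langle r\rangle$. We also get
$$[X(\xi,r),x^{(p)}(m)]=(\xi\cdot m)\,(\partial_rx^{(p)})(m),$$
where $\partial_r$ is the directional derivative. In other words, ${\rm ad}\,X(\xi,r)$ acts on the polynomial $x^{(p)}$ as the linear vector field with matrix $r\xi^T$.

Fix $m\in\Lambda\setminus0$. Choose $s\in\Lambda$ and $\xi,\zeta$ with $\xi\cdot m=\zeta\cdot s=0$ and $\xi\cdot s=\zeta\cdot m=1$. The matrices $m\xi^T$ and $s\zeta^T$ generate a copy of $sl_2$, whose coroot $H=m\zeta^T-s\xi^T$ satisfies $Hm=m$. By Euler's identity, the operator $\tilde H=[X(\xi,m),X(\zeta,s)]$ satisfies
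$$[\tilde H,x^{(p)}(m)]=p\,x^{(p)}(m).$$
By Theorem 5.3, $\tilde H$ acts as $H$ on each composition factor of each $U_\nu$. So its eigenvalues on $U$ are integers of absolute value less than $C$. Hence $x^{(p)}(m)$ is nilpotent.

Thus $\mathcal N$ is spanned by finitely many commuting nilpotent operators. Their common kernel is non-zero and invariant, so it is all of $U$. This contradicts $\mathcal N\neq0$. Hence $p=0$, and we may write $x\langle m\rangle=\bar x$ for $m\ne0$.

*Step 3: the value at $m=0$.* By (5.2), $x\mapsto\bar x$ is a representation of $\mathfrak l$ that commutes with all $X(\xi,r)$. Also
$$[x,x']\langle0\rangle=[x\langle r\rangle,x'\langle-r\rangle]=\overline{[x,x']}\qquad(r\neq0).$$
It follows that $x\langle0\rangle-\bar x$ commutes with all our operators, so it is a scalar $\epsilon(x)$. The function $\epsilon$ vanishes on $[\mathfrak l,\mathfrak l]$ and on $k_0$. We show that it also vanishes on $\dot{\mathfrak h}$.

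Given $\gamma\in\Delta$, choose $\beta=\gamma+j\delta$ with $\pi(\beta)>0$. Put $h_\beta=[e_\beta,e_{-\beta}]\in\dot{\mathfrak h}\oplus\mathbb Ck_0$, and take $0\ne v\in U_\nu$. The vectors $(t^{-r}k_0)(t^re_{-\beta})v$, $r\in\Lambda$, all lie in $M_{\nu-\beta}$. So they satisfy a non-trivial finite linear relation, with coefficients $\varepsilon_r$. Apply $t^me_\beta$, which commutes with $\mathcal K$ and kills $v$. This gives
$$\sum_r\varepsilon_r\,h_\beta\langle m+r\rangle v=0\qquad\text{for all }m\in\Lambda .$$
A generic $m$ gives $(\sum_r\varepsilon_r)\bar h_\beta v=0$. Then $m=-r$ gives $\varepsilon_r\,\epsilon(h_\beta)=0$ for every $r$. So $\epsilon(h_\beta)=0$. The $h_\beta$ and $k_0$ span $\dot{\mathfrak h}\oplus\mathbb Ck_0$, so $\epsilon$ vanishes there.

*Step 4: conclusion.* Let $W$ be a minimal non-zero subspace of some $U_\nu$ invariant under all $X(\xi,r)$. The operators $\bar x$ commute with the $X(\xi,r)$, and $U$ is irreducible. Hence $U\cong V\otimes W$, where $V$ is an irreducible weight $\mathfrak l$-module with finite-dimensional weight spaces and $k_0=c$.

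By Theorem 5.3, $W$ is an irreducible $sl_N$-module, and $X(\xi,r)=\xi\cdot\alpha+r\xi^T$ for some $\alpha$ and all $r\ne0$. Let $\alpha'_p$ be the eigenvalue of $d_p$ on $U$. Put $\eta_0=\epsilon(d_0)$ and $\eta_p=\alpha'_p-\alpha_p$ for $p\geq1$. The action on $T=A\otimes V\otimes W$ is then the action (2.3), tensored with $\mathbb C_\eta$. $\square$

## 6. Classification of irreducible modules.

We begin with irreducibility, at any level.

**Theorem 6.1.** *Let $N\ge1$, $c\in\mathbb C$, $\alpha\in\mathbb C^N$ and $L\in\mathcal L_c$. Suppose that $c\neq0$, or that $c=0$ and $\widehat{\dot{\mathfrak g}}$ acts non-trivially on $L$. Then $F(\alpha,L)$ is an irreducible Harish-Chandra module with central character $m\mapsto cm_0$.*

*Proof.* The weight spaces are finite-dimensional by the definition of $\mathcal L_c$. If $c\ne0$, the coefficients of $Y_r(z)$ represent elements of $\mathcal K$, and Lemma 2.2 applies to every non-zero submodule.

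Let $c=0$, so that $\mathcal K$ acts as zero. Let $F'$ be a non-zero submodule. Then $F''=(\mathcal R\otimes\dot{\mathfrak g})F'$ is a submodule of $F'$. The $\widehat{\dot{\mathfrak g}}$-invariants in $L$ form a proper $\bar{\mathfrak f}$-submodule, so they vanish. Hence $F''\ne0$. By Lemma 2.2, it suffices to prove that $F''$ is invariant under the coefficients $Y_{r,k}$ of all $Y_r(z)$.

Level zero is not critical for $\widehat{\dot{\mathfrak g}}$. So there is a Sugawara operator $S$ with $[S,x(z)]=\partial_zx(z)$. It commutes with $Y_r(z)$ and preserves all submodules. Applying ${\rm ad}\,S$ repeatedly to $x(z)Y_r(z)$, we find that the coefficients of $(\partial_z^ix(z))Y_r(z)$ map $F'$ into $F''$ for all $i\ge0$.

Let $v\in F'$ be a weight vector. Let $\ell$ be a linear function that is supported on one weight space and vanishes on $F''$. The fields $x(w)$ and $Y_r(z)$ commute. Together with homogeneity, this shows that $\ell(x(w)Y_r(z)v)$ is a Laurent polynomial in $w$ and $z$. All its derivatives in $w$ vanish at $w=z$, so it is zero. Consequently
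$$x(j)Y_{r,k}F'\subset F''\qquad\text{for all }x,j,r,k .$$
These subspaces span $F''$. For $x=[x',x'']$ we have
$$Y_{s,i}\,x(j)Y_{r,k}=[\,x'(j)Y_{s,i},\ x''(0)Y_{r,k}\,],$$
and the right-hand side maps $F'$ into $F''$. Since $\dot{\mathfrak g}$ is perfect, $Y_{s,i}F''\subset F''$. $\square$

We can now prove the main result.

**Theorem 6.2.** *Let $N\ge2$ and $\mu\in\mathbb C$, and let $\dot{\mathfrak g}$ be simple or zero.*

*(i) The irreducible Harish-Chandra $\mathfrak g$-modules with non-zero central character are precisely the modules*
$$\big(F(\alpha,L)\otimes\mathbb C_\eta\big)^\varphi ,$$
*where $\varphi:\Gamma\to\mathbb Z$ is a surjective homomorphism, $c\in\mathbb C\setminus0$, $\alpha\in\mathbb C^N/\Lambda$, $\eta\in\mathbb C^{N+1}$ and $L\in\mathcal L_c$.*

*(ii) Different data $(\varphi,c,\alpha,\eta,L)$ give non-isomorphic modules.*

*(iii) For $c\neq0$, every $L\in\mathcal L_c$ is isomorphic to one of the parabolically induced modules $L_h(V,W)$.*

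*Proof.* (i) The listed modules are irreducible Harish-Chandra modules by Theorem 6.1. Conversely, let $M$ be an irreducible Harish-Chandra module with $\chi\ne0$. By Theorem 3.4 we may change coordinates as in section 4. By Proposition 5.4 and Theorem 6.1, $M$ and some $F(\alpha,L_h(V,W))\otimes\mathbb C_\eta$ are irreducible modules with isomorphic tops. Hence they are isomorphic.

(ii) The central character $c\varphi$ determines $\varphi$ up to sign. On a non-zero $\dot{\mathfrak h}$-weight space, the degrees are bounded above in the direction $\varphi$. They are unbounded below, because of the Fock space. This fixes $\varphi$, and hence $c$.

Now let $\Phi:F(\alpha,L)\otimes\mathbb C_\eta\to F(\alpha',L')\otimes\mathbb C_{\eta'}$ be an isomorphism. Comparing the spectra of the $d_p$, we can choose the representative $\alpha'$ so that $\alpha_p+\eta_p=\alpha'_p+\eta'_p$ for $p\ge1$. The map $\Phi$ commutes with the $d_p$, with the $t^rk_0$, and with $u_p(j)$ and $v_p(j)$ for $j\ne0$. Therefore $\Phi=\iota\otimes\phi$. Here $\phi:L\to L'$ is a linear isomorphism, and $\iota$ replaces $e^{(\alpha+m)u}$ by $e^{(\alpha'+m)u}$ and leaves the oscillators unchanged.

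By (2.2), for $r\ne0$ and $\xi\cdot r=0$,
$$\phi\circ\big(\xi\cdot\alpha+(r\xi^T)(0)\big)=\big(\xi\cdot\alpha'+(r\xi^T)(0)\big)\circ\phi .$$
The operator $(r\xi^T)(0)$ is locally nilpotent, because the weight spaces of $L$ and $L'$ are finite-dimensional $sl_N$-modules. So $\xi\cdot\alpha=\xi\cdot\alpha'$. Since $N\geq2$, these $\xi$ span $\mathbb C^N$. Hence $\alpha=\alpha'$, and $\eta_p=\eta'_p$ for $p\geq1$. Now (2.2) shows that $\phi$ intertwines the two affine algebras, and then the Virasoro algebra. Thus $L\cong L'$. Finally, the action of $d_0$ gives $\eta_0=\eta_0'$.

(iii) Apply the proof of (i) to $M=F(0,L)$, and then use (ii). $\square$

**Corollary 6.3.** *Let $N\ge2$, and let $M$ be an irreducible Harish-Chandra module with non-zero central character. The following conditions are equivalent:*

*(a) $\dot{\mathfrak g}$ acts locally finitely on $M$;*

*(b) the joint eigenspaces of $d_0,\dots,d_N$ are finite-dimensional;*

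*(c) up to a change of coordinates and a tensor factor $\mathbb C_\eta$, $M$ is one of the modules of [B2], Theorem 5.5.*

*Proof.* The implications (c) $\Rightarrow$ (b) $\Rightarrow$ (a) are clear. Assume (a), and let $L$ be given by Theorem 6.2. Each eigenspace of $L(0)$ is a direct sum of finite-dimensional irreducible $\dot{\mathfrak g}$-modules. Every such summand has a weight that is zero or minuscule, and there are only finitely many weights of this kind. By the definition of $\mathcal L_c$, the eigenspaces of $L(0)$ are therefore finite-dimensional, and its spectrum is bounded below. The lowest eigenspace is a finite-dimensional irreducible $\dot{\mathfrak g}\oplus sl_N$-module. So $L$ is a highest weight module of the kind used in [B2]. $\square$

**Remarks.** Condition (a) holds for integrable modules. It fails, for example, when $L=L_0(V,W)$ with $\dim V=\infty$, so the list in Theorem 6.2 is strictly larger than the family of [B2].

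The restriction $N\ge2$ is necessary. For $N=1$ there are irreducible integrable modules of non-zero level that depend on several evaluation points [CLT1].

Theorem 6.1 at $c=0$ is related to the free field realizations for the Lie algebra of all vector fields in [BF]. We make no irreducibility claim at $c=0$ when $\widehat{\dot{\mathfrak g}}$ acts trivially.

Theorem 6.2 also reduces all characters to those of $\bar{\mathfrak f}$-modules. With $q$ counting the depth in the direction $\varphi$, each $\Lambda$-degree of $F(\alpha,L)$ has character
$$\prod_{j\ge1}(1-q^j)^{-2N}\cdot{\rm char}\,L .$$
As a last application, we show that the exceptional module of [B2], Theorem 5.6, has no counterpart in any other dimension $N\geq2$.

**Corollary 6.4.** *Let $\dot{\mathfrak g}=0$ and $N\ge2$. Let $M$ be an irreducible Harish-Chandra module with non-zero central character, and let $\varphi$ and $c$ be as in Theorem 6.2. The weight multiplicities of $M$ at depth $k$ below the top are at least the coefficient of $q^k$ in $\prod_{j\ge1}(1-q^j)^{-2N}$. Equality for all $k$ holds exactly when $N=12$, $\mu c=1$ and $M\cong(\mathcal H_\alpha\otimes\mathbb C_\eta)^\varphi$ for some $\alpha$ and $\eta$.*

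*Proof.* The bound follows from the character formula, and equality means that $\dim L=1$. The Virasoro algebra and $\widehat{sl}_N$ are perfect. So a one-dimensional $L$ is trivial, and it exists exactly when both central charges vanish. By (2.1), this means $1-\mu c=0$ and $24-2N=0$. $\square$
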